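\documentclass{article}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{\bf On Oscillation and Chaos in a Mass-Conserving Keller--Segel System with Density-Suppressed Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the long-time behavior of bounded solutions to the Keller--Segel system with a non-increasing motility $\gamma$, direct or indirect signal production, and no external source. Lyapunov functionals are known when $\gamma$ is an exponential and, for direct production, when $s\gamma(s)$ is non-decreasing. We show that for nearly all other motilities there is none, and that the dynamics can be arbitrary. Suppose that $s\gamma(s)$ is not non-decreasing, and that either $\gamma$ has a positive lower bound, or $\gamma$ is real analytic and $1/\gamma$ is not an exponential plus a constant. This includes $\gamma(s)=s^{-k}$ for every $k>1$. We prove that in dimensions $N\geq3$ every flow without equilibria on a closed manifold occurs, up to an arbitrarily small perturbation and a change of time unit, on an attracting invariant manifold of the system in a suitable smooth bounded domain. The equations are kept fixed, and only the domain and the total mass are chosen. In particular, strange attractors occur. In every dimension $N\geq2$ we obtain asymptotically stable time-periodic solutions. The proof rests on the construction of degenerate steady states with a negative friction coefficient.

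\textit{2020 MR Subject Classification:} 35B10; 35B42; 35K59; 37D45; 92C17
\end{abstract}

\section{Introduction}

Many cells adapt their motion to a chemical that they produce themselves. If a cell senses this chemical at a single point, the model of Keller and Segel \cite{KS} becomes
\begin{equation}\label{direct}
u_t=\Delta(\gamma(v)u),\qquad \tau v_t=\Delta v-v+u ,
\end{equation}
where $u$ is the cell density, $v$ is the signal concentration and $\gamma$ is the motility. A decreasing motility traps cells where the signal is strong. This mechanism was used in \cite{Fu} to explain stripes in bacterial colonies.

The boundedness of solutions under no-flux boundary conditions has been studied extensively. It holds in every dimension if $\gamma$ lies between two positive constants \cite{TW,XJ}, and for $\gamma(s)=s^{-k}$ if $k<N/(N-2)^+$ \cite{AY,FS,JL}. For $\gamma(s)=e^{-s}$ in the plane there is a critical mass, above which blow-up can occur in infinite time \cite{BLT,FJ,JW}. Recently, Sun and Jiang \cite{SJ} considered signal production through an intermediate, non-diffusing species. For that system they proved global existence for all smooth non-increasing motilities, boundedness when $\gamma$ has a positive lower bound, and a critical mass phenomenon for $\gamma(s)=e^{-s}$.

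Much less is known about what the bounded solutions do. There are two situations in which a Lyapunov functional is available. If $s\gamma(s)$ is non-decreasing, solutions of \eqref{direct} approach the constant state \cite{AY,DLTW}. If $\gamma$ is an exponential, the free energy of the classical Keller--Segel system decreases, and so does a modification of it for indirect production \cite{BLT,FJ,JW,SJ}. For other motilities, non-constant steady states have been found \cite{DKTY,DLTW,YK}. To our knowledge it has remained open whether bounded solutions must approach steady states, and whether a Lyapunov functional exists, even for $\gamma(s)=s^{-2}$. Oscillations and chaos are familiar from simulations of chemotaxis models with cell growth \cite{PH}. In \eqref{direct}, however, there is no growth, the mass is conserved, and the steady states solve a one-parameter family of scalar variational equations.

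We answer both questions in the negative. We treat direct and indirect production together, and consider in a smooth bounded domain $\Omega\subset\R^N$ the problem
\begin{subequations}\label{P}
\begin{align}
&u_t=\Delta(\gamma(v)u), &(t,x)&\in(0,\infty)\times\Omega,\\
&\tau v_t=\Delta v-v+h, &(t,x)&\in(0,\infty)\times\Omega,\\
&\delta h_t+h=u, &(t,x)&\in(0,\infty)\times\Omega,\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0, &(t,x)&\in(0,\infty)\times\partial\Omega,\\
&(u,v,h)(0,x)=(u_0,v_0,h_0), &x&\in\Omega,
\end{align}
\end{subequations}
with $\tau>0$ and $\delta\geq0$. For $\delta>0$ this is the homogeneous problem of \cite{SJ}. For $\delta=0$ it is \eqref{direct}; then $h=u$, and $h$ is to be deleted from the unknowns in all that follows. The initial data satisfy
\begin{equation}\label{A0}
0<u_0,v_0\in C^2(\overline\Omega),\quad 0<h_0\in C^1(\overline\Omega),\quad \nabla u_0\cdot\mathbf n=\nabla v_0\cdot\mathbf n=0\ \text{ on }\partial\Omega. \tag{A0}
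\end{equation}
On the motility we assume that
\begin{equation}\label{A1}
0<\gamma\in C^\infty((0,\infty)),\quad \gamma'\leq0,\quad s\mapsto s\gamma(s)\ \text{ is not non-decreasing}, \tag{A1}
\end{equation}
and that \emph{one} of the following two conditions holds:
\begin{gather}
\gamma\in C^\infty([0,\infty))\ \text{ and }\ \inf\gamma>0; \tag{A2}\label{A2}\\
\gamma\ \text{ is real analytic on }(0,\infty),\ \text{ and }\ 1/\gamma(s)\ \text{ is not of the form }\ C_1e^{\chi s}+C_2. \tag{A3}\label{A3}
\end{gather}
Examples are $s^{-k}$, $(1+s)^{-k}$ and $(1+s^k)^{-1}$ with $k>1$, the function $e^{-s^2}$, and $e^{-s}+\gamma_*$ with $0<\gamma_*<e^{-2}$.

Our first result says that problem \eqref{P} can imitate any flow without equilibria.

\begin{theorem}\label{Th1}
Let $N\geq3$, $\tau>0$ and $\delta\geq0$, and let $\gamma$ satisfy \eqref{A1} and either \eqref{A2} or \eqref{A3}. Let $X$ be a smooth nowhere vanishing vector field on a compact manifold $M$ without boundary, and let $r\in\mathbb N$ and $\eta>0$. Then there exist a smooth bounded domain $\Omega\subset\R^N$, constants $s,c>0$, a $C^{r+1}$ embedding $\iota:M\to L^2(\Omega)^3$, and a vector field $X'$ on $M$ with $\|X'-X\|_{C^r}<\eta$, such that the following holds.
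\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For each trajectory $\zeta$ of $X'$, the function $t\mapsto\iota(\zeta(ct))$ is a positive classical solution of \eqref{P}, defined for all $t\in\R$, with $\int_\Omega u\,\rd x=s|\Omega|$.
\item If $(u_0,v_0,h_0)$ satisfies \eqref{A0} and $\int_\Omega u_0\,\rd x=s|\Omega|$, and is sufficiently close to $\iota(M)$ in $C^2(\overline\Omega)^2\times C^0(\overline\Omega)$, then the solution of \eqref{P} is global, and its distance in $L^\infty(\Omega)^3$ from one of the solutions in (i) tends to zero exponentially.
\end{enumerate}
\end{theorem}

Take for $X$ the geodesic flow of a closed hyperbolic surface. Since Anosov flows are structurally stable, we obtain the following consequence.

\begin{corollary}
For $N,\tau,\delta,\gamma$ as in Theorem \ref{Th1}, there is a smooth bounded domain in which \eqref{P} has a compact transitive invariant set with positive topological entropy and dense periodic orbits. This set attracts all nearby data of the same mass.
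\end{corollary}

Our second result includes the planar case.

\begin{theorem}\label{Th2}
Let $N\geq2$, and let $\tau,\delta,\gamma$ be as in Theorem \ref{Th1}. Then there is a smooth bounded domain $\Omega\subset\R^N$ in which \eqref{P} has a positive, non-stationary, time-periodic classical solution whose orbit is attracting in the sense of Theorem \ref{Th1}(ii). In particular, no functional is strictly decreasing along all non-stationary solutions.
\end{theorem}

\begin{remark}
For $\delta=0$, the last condition in \eqref{A1} cannot be dropped, by \cite{DLTW}. Thus, among the smooth non-increasing motilities with a positive lower bound, the monotonicity of $s\gamma(s)$ is the exact borderline between convergence to a constant and arbitrary dynamics. Exponentials must also be excluded. The example $e^{-s}+\gamma_*$ shows that their Lyapunov functional is destroyed by adding an arbitrarily small constant to the motility.
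\end{remark}

\begin{remark}
Among the analytic motilities satisfying \eqref{A1}, only $\gamma(s)=(C_1e^{\chi s}+C_2)^{-1}$ with $C_2\neq0$ remains undecided; see Remark \ref{Rexp}. Our domains consist of rooms joined by thin passages, and we make no claim about intervals or convex domains.
\end{remark}

\noindent\textbf{Main ideas.}
In a domain made of rooms and thin passages, \eqref{P} is close to a system of ordinary differential equations on a weighted graph. Near a steady state of this system with a simple zero eigenvalue, the slow motion obeys an equation $G\dot z=-W'(z)$. Here $W$ comes from the energy of the stationary problem, and the friction coefficient $G$ is explicit. For exponential motilities $G$ is always positive. The key step is to construct, for every motility in our class, such a steady state with $G<0$ for which all other modes are nevertheless stable. Weak links between units with positive and negative friction then produce gradient flows with respect to an indefinite metric. We show that such flows can carry any prescribed dynamics without equilibria on an attracting manifold.

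Several ingredients go back to earlier work. The approximation of graphs by domains follows Colin de Verdi\`ere \cite{CdV}. Reductions of semilinear problems in such domains to ordinary differential equations are due to Hale and Vegas \cite{HV} and Morita \cite{Mo}. Prescribed vector fields were realized in parabolic equations with suitably chosen nonlinearities or coefficients by Dancer and Pol\'a\v cik \cite{DP} and by Vakulenko \cite{Va}, who also used fast variables in quadratic systems. Nash's embedding theorem was used for a universality result by Tao \cite{Ta}. Gradient systems with an indefinite metric are called skew-gradient in \cite{Ya}. Finally, identity \eqref{key} below is obtained by inverting the Laplacian in the first equation, like the key identities of \cite{FJ,SJ}.

The paper is organized as follows. Section \ref{S2} collects facts on invariant manifolds and introduces the system on a graph. Section \ref{S3} deals with gradient flows for indefinite metrics. In Section \ref{S4} we construct the steady states with negative friction, and in Section \ref{S5} we link them into networks. In Section \ref{S6} we pass from graphs to smooth domains and prove the theorems.

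\section{Preliminary}\label{S2}

\subsection{Normally attracting manifolds}

We fix $M$, $X$, $r$ and $\eta$. Let $\Sigma$ be a compact $C^{r+1}$ manifold without boundary that is invariant under a flow $\phi^t$. We call $\Sigma$ \emph{normally attracting with rate} $a\geq0$ if there are $b>(r+1)a$ and $C$ such that $\|D\phi^t|_{T\Sigma}\|\leq Ce^{a|t|}$ for $t\in\R$, and the map induced by $D\phi^t$ on the normal bundle has norm at most $Ce^{-bt}$ for $t\geq0$. The same definition applies to a map of a Banach space that restricts to a diffeomorphism of $\Sigma$. We use the persistence theorem for such manifolds; see \cite{HPS}, and \cite[Section 14]{Ru} and \cite{BLZ1,BLZ2} for maps of Banach spaces.

\begin{lemma}\label{Lpers}
Let $\Sigma$ be normally attracting with rate $a$ for a $C^{r+1}$ map or vector field. Then every map or vector field that is sufficiently $C^{r+1}$-close to it near $\Sigma$ has a normally attracting manifold that is $C^{r+1}$-close to $\Sigma$, with rate close to $a$. This manifold is the maximal invariant set in a neighborhood of $\Sigma$, and every orbit starting near it converges exponentially to an orbit on it.
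\end{lemma}

We say that a vector field $Y$ \emph{realizes} $X$ if it has a normally attracting manifold $\iota(M)$, where $\iota$ is a $C^{r+1}$ embedding, such that $\|c^{-1}\iota^*Y-X\|_{C^r}<\eta$ for some $c>0$. By Lemma \ref{Lpers}, this property survives perturbations that are $C^{r+1}$-small on compact sets. It is also unaffected by affine changes of variables and by changes of the time unit.

\begin{lemma}\label{Lslow}
Let $Y_\eps$ be a smooth family of vector fields on $\R^n$. Let $\mathcal N$ be a $d$-dimensional manifold of zeros of $Y_0$, along which $DY_0$ has $n-d$ eigenvalues with negative real part. Let $Z$ be the projection of $\partial_\eps Y_\eps|_{\eps=0}$ onto $T\mathcal N$ along the range of $DY_0$. If $Z$ realizes $X$, then $Y_\eps$ realizes $X$, with rate $O(\eps)$, for all small $\eps>0$.
\end{lemma}

\begin{proof}
By Fenichel's theorem \cite[Theorem 9.1]{Fe}, a compact part of $\mathcal N$ persists as a locally invariant manifold, on which $Y_\eps/\eps$ converges to $Z$ in $C^{r+1}$. Lemma \ref{Lpers} gives the required manifold inside it, with rate $O(\eps)$. On the full normal bundle the linearized flow is block triangular. The additional block contracts at a rate independent of $\eps$, so the manifold is normally attracting in $\R^n$.
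\end{proof}

\subsection{The system on a graph}

A \emph{weighted graph} is a finite connected graph with masses $m_i>0$ at the vertices and conductances $c_{ij}=c_{ji}>0$ on the edges. We put
\[
\langle f,g\rangle=\sum_im_if_ig_i,\qquad (Lf)_i=\frac1{m_i}\sum_jc_{ij}(f_i-f_j),\qquad A=1+L .
\]
The discrete version of \eqref{P} is
\begin{equation}\label{graph}
\dot u=-L(\gamma(v)u),\qquad \tau\dot v=-Av+h,\qquad \delta\dot h=u-h .
\end{equation}
The graph is \emph{grounded at} $s>0$ if at one vertex $o$, the \emph{hub}, these equations are replaced by $u_o=v_o=h_o=s$. In that case $L$ acts on deviations from a steady state, which vanish at $o$. It is then self-adjoint and positive definite. We write
\[
k(v)=-\frac{v\gamma'(v)}{\gamma(v)},\qquad \lambda=s\gamma(s),\qquad U(v)=\frac{\lambda}{\gamma(v)},\qquad F(v)=U(v)-v,\qquad \kappa=k(s)-1 .
\]
The last condition in \eqref{A1} says that $k>1$ somewhere. We note that
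\begin{equation}\label{Uid}
F(s)=0,\qquad F'(s)=\kappa,\qquad vU'=kU,\qquad v^2U''=\big(k(k-1)+vk'\big)U .
\end{equation}
If the vector $v^*$, with $v_o^*=s$ in the grounded case, solves
\begin{equation}\label{steady}
\sum_jc_{ij}(v_i^*-v_j^*)=m_iF(v_i^*)\qquad(i\neq o),
\end{equation}
then $(U(v^*),v^*,U(v^*))$ is a steady state. In formulas at a steady state, $\gamma,U,U',F',\dots$ stand for multiplication by $\gamma(v^*),U(v^*),\dots$, and we put
\[
H=L-F'=A-U' .
\]
The linearization of the first equation in \eqref{graph} is $\dot u=-L\gamma(u-U'v)$. Hence the characteristic polynomial of the linearized system is a positive multiple of
\begin{equation}\label{char}
\cP(\sigma)=\det\big(\sigma\cT(\sigma)+L\gamma(\cT(\sigma)-U')\big),\qquad \cT(\sigma)=(1+\delta\sigma)(\tau\sigma+A).
\end{equation}
Let $n_+$ be the number of zeros of $\cP$ in $\{\operatorname{Re}\sigma\geq0\}$, counted with multiplicity. In \eqref{char} we also allow $\tau=0$, and any matrix $L$ with non-positive off-diagonal entries and non-negative row sums.

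\begin{lemma}\label{Lcount}
(i) The number $n_+$ is upper semicontinuous as a function of $(L,\gamma,U',\tau,\delta)$.

(ii) For scalars $\gamma>0$, $U'=1+F'\geq0$ and $L=\omega$, denote \eqref{char} by $p_\omega$. If $\omega>\max\{F',0\}$, then $p_\omega$ has no zero in $\{\operatorname{Re}\sigma\geq0\}$. If $\omega=0$ or $\omega=F'>0$, its only such zero is a simple zero at the origin.
\end{lemma}

\begin{proof}
For $\operatorname{Re}\sigma\geq0$, diagonal dominance gives $\|\cT(\sigma)^{-1}\|_{\infty}\leq1$. So the zeros in question satisfy $|\sigma|\leq\|L\gamma\|_\infty(1+\|U'\|_\infty)$, and (i) follows from Hurwitz's theorem. Next,
\[
p_\omega(\sigma)=(\sigma+\gamma\omega)(1+\delta\sigma)(\tau\sigma+1+\omega)-\gamma\omega U'.
\]
If $\operatorname{Re}\sigma\geq0$ and $\sigma\neq0$, the product has modulus larger than $\gamma\omega(1+\omega)$. Since also $p_\omega'(0)>0$, we obtain (ii).
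\end{proof}

\section{Gradient flows with an indefinite metric}\label{S3}

In this section we consider systems of the form
\begin{equation}\label{skew}
g_i\dot z_i=-\partial_iW(z),\qquad i=1,\dots,n,
\end{equation}
with non-zero constants $g_i$ of either sign. Our aim is to realize $X$ within the subclass
\begin{equation}\label{net}
\begin{gathered}
g_i\dot z_i=-(Sz)_i+\mathbf 1_I(i)\,z_i^2,\\
S=S^{\mathsf T},\qquad S_{ij}\leq0\ \text{ for }i\neq j,\qquad I\subset\{i:g_i>0\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{Pskew}
If $X$ vanishes nowhere, then some system \eqref{net} realizes $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: a smooth potential.} On $\mathcal N=M\times(-1,1)$, with second coordinate $\varrho$, put $Z=X-K\varrho\,\partial_\varrho$. For large $K$ the manifold $M\times\{0\}$ is normally attracting, so $Z$ realizes $X$. Choose a one-form $\beta$ on $M$ with $\beta(X)=1$, and a non-negative symmetric form $\mathsf g_0$ on $M$ whose kernel is spanned by $X$. The form
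\[
\mathsf g=\mathsf g_0+\beta\otimes\rd\varrho+\rd\varrho\otimes\beta+K\varrho\,\beta\otimes\beta
\]
is symmetric and non-degenerate, and $\mathsf g(Z,\cdot)=\rd\varrho$. Thus $Z$ is the $\mathsf g$-gradient of $\varrho$.

Write $\mathsf g$ as the difference of two Riemannian metrics, and embed each of them isometrically in a Euclidean space by Nash's theorem \cite{Na}. The product map embeds $(\mathcal N,\mathsf g)$ isometrically in $\R^n$ with a form $[z,z]=\sum g_iz_i^2$, $g_i=\pm1$. After a translation, the closure of the image avoids the origin.

Since $\mathsf g$ is non-degenerate, the $[\cdot,\cdot]$-orthogonal complement of $T\mathcal N$ is transversal to $\mathcal N$. Points near $\mathcal N$ are therefore uniquely of the form $z=y+\mathsf n$, with $y\in\mathcal N$ and $\mathsf n$ normal at $y$. Near $M\times[-\frac12,\frac12]$ we put
\[
W(z)=\tfrac12[\mathsf n,\mathsf n]-\eps\varrho(y),
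\]
and we extend $W$ smoothly so that it vanishes near the origin. For $\eps=0$ the points of $M\times(-\frac12,\frac12)$ are equilibria of \eqref{skew}, and the linearization is minus the projection onto the normal space. The reduced field in Lemma \ref{Lslow} is the $\mathsf g$-gradient of $\varrho$. Hence \eqref{skew} realizes $X$ for small $\eps>0$.

\emph{Step 2: adding variables.} By polynomial approximation we may take $W$ to be a polynomial without constant or linear terms. We now use the following operation repeatedly. Suppose that $\widetilde W(z,y)$ has, for $z$ in a large ball, a smooth branch of critical points $y=y(z)\in\R$ along which $\pm\partial_y^2\widetilde W>0$. Suppose also that $\widetilde W(z,y(z))$ is equal, or sufficiently $C^{r+2}$-close, to $W(z)$. Then, by Lemmas \ref{Lpers} and \ref{Lslow}, the system
\[
g_i\dot z_i=-\partial_i\widetilde W,\qquad \pm\eps\dot y=-\partial_y\widetilde W
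\]
realizes $X$ for small $\eps>0$. It is again of the form \eqref{skew}.

A monomial of degree $d\geq4$ can be written as $\frac12q_1^2-\frac12q_2^2$, where $q_1,q_2$ have no constant term and have degree at most $\lceil d/2\rceil$. We replace each term $\mp\frac12q^2$ by $\pm(\frac12y^2-yq)$, with a new variable $y$. The new terms have degree at most $\lceil d/2\rceil+1<d$. After finitely many such replacements, $W$ has degree at most three.

The cubic part of $W$ is a sum of terms $-\frac13l(z)^3$ with linear forms $l$. We replace each of them by $-\frac13y^3+\frac K2(y-l(z))^2$. For large $K$ this function has a non-degenerate local minimum at $y=l(z)+O(1/K)$, and its critical value converges smoothly to $-\frac13l(z)^3$. The new variables have $g_i>0$. We have now obtained \eqref{net}, except for the sign condition on $S$.

Finally, we subtract $\frac K2(\sum z_i)^2$ from $W$ and add $-K(\frac12y^2+y\sum z_i)$. The added term has the critical value $\frac K2(\sum z_i)^2$. For large $K$ all off-diagonal entries of the new quadratic form are negative.
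\end{proof}

For a periodic orbit, two variables are enough.

\begin{lemma}\label{Lhopf}
For $\alpha$ slightly larger than $-1$, the system
\[
\dot z_1=\alpha z_1+2z_2+z_1^2,\qquad -\dot z_2=2z_1-z_2 ,
\]
which is of the form \eqref{net}, realizes the unit rotation of the circle.
\end{lemma}

\begin{proof}
The function $x=z_1$ solves $\ddot x=(1+\alpha+2x)\dot x-(4+\alpha)x-x^2$. At $\alpha=-1$, with $y=-\dot x/\sqrt3$, this reads
\[
\dot x=-\sqrt3\,y,\qquad \dot y=\sqrt3\,x+2xy+x^2/\sqrt3 .
\]
By \cite[(3.4.11)]{GH}, the cubic coefficient of the Hopf normal form is $-1/12$. So a hyperbolic stable cycle bifurcates for $\alpha>-1$.
\end{proof}

\section{Steady states with negative friction}\label{S4}

A \emph{module} is a graph grounded at $s$, together with a solution $v^*$ of \eqref{steady} and a vertex $\ell\neq o$ with $v^*_\ell=s$, such that:
\begin{itemize}
\item $\ker H$ is spanned by a vector $\psi$ with $\psi_\ell\neq0$;
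\item $\cP(0)=0$ and $n_+=1$.
\end{itemize}
Its \emph{friction coefficient} is
\begin{equation}\label{G}
G=\big\langle\psi,(\tau+\delta A+\gamma^{-1}L^{-1}A)\psi\big\rangle
=\big\langle\psi,(\tau+\delta U'+\gamma^{-1})\psi\big\rangle+\lambda^{-1}\langle U\psi,L^{-1}\psi\rangle .
\end{equation}
If $\kappa>0$, a single vertex with $v^*=s$ and $L=\kappa$ is a module by Lemma \ref{Lcount}(ii), and it has $G>0$. We call it the \emph{positive module}. The goal of this section is the following result.

\begin{proposition}\label{Pneg}
Let $\gamma$ satisfy \eqref{A1} and either \eqref{A2} or \eqref{A3}, and let $\tau>0$, $\delta\geq0$. Then for some $s$ with $\kappa>0$ and $U''(s)\neq0$ there is a module with $G<0$. Its graph is planar, and remains so when $\ell$ and $o$ are joined by an additional path.
\end{proposition}

A sign argument reduces the stability of the remaining modes to a rough count.

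\begin{lemma}\label{Lsign}
A steady state on a grounded graph is a module if it has the following properties.
\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item $H$ has exactly one negative eigenvalue, and $\ker H=\R\psi$, where $\psi_\ell\neq0$ at a vertex with $v_\ell^*=s$.
\item $G<0$.
\item $n_+\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{char},
\[
\cP(\sigma)=\det(L\gamma)\,\det\big(H+\sigma(\tau+\delta A+\gamma^{-1}L^{-1}A)+O(\sigma^2)\big).
\]
Hence $\cP(0)=0$, and $\cP'(0)$ is a positive multiple of $G$ times the product of the non-zero eigenvalues of $H$. So $\cP'(0)>0$. A second zero in $\{\operatorname{Re}\sigma\geq0\}$ would be real, positive and simple, by (N3). This is impossible, because $\cP$ is positive both for small and for large $\sigma>0$.
\end{proof}

\subsection{Motilities for which $k$ has a local maximum}

The first construction covers the power laws, for which $k$ is constant.

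\begin{lemma}\label{Lmax}
Let $\tau,\delta\geq0$, and suppose that $k$ has a local maximum, not necessarily strict, at a point $s_*$ with $k(s_*)>1$. Then for some $s$ with $\kappa>0$ and $U''(s)>0$, there is a steady state on a grounded graph that satisfies (N1)--(N3).
\end{lemma}

\begin{proof}
\emph{Step 1: a pair of vertices.} There are $v_-<v_+$, arbitrarily close to $s_*$, such that
\begin{equation}\label{equal}
k(v_-)=k(v_+)=:k_0>1,\qquad k\geq k_0\ \text{ on }[v_-,v_+].
\end{equation}
Indeed, either $k$ is constant on one side of $s_*$, or we may take the endpoints of a small component of a superlevel set of $k$. By \eqref{Uid} we may assume that $F'>0$ and $F''>0$ on $[v_-,v_+]$ for every $s\in[v_-,v_+]$. We write $F_\pm=F(v_\pm)$, and so on.

For $s\in(v_-,v_+)$, join two vertices $\pm$ by an edge of conductance $1$, and give them the masses $m_\pm=(v_+-v_-)/|F_\pm|$. Then $(v_+,v_-)$ solves \eqref{steady} on this ungrounded graph. The eigenvalues of $L$ are $0$ and $(F_+-F_-)/(v_+-v_-)$, and the latter tends to $k(s_*)-1$ as $v_\pm\to s_*$. By Lemma \ref{Lcount}, we can therefore fix $v_\pm$ so that $n_+\leq2$ for the pair, for all such $s$.

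Put $n_\pm^*=v_\pm-F_\pm/F_\pm'$. A direct computation, using \eqref{Uid} and \eqref{equal}, gives
\[
\det H=F_+'F_-'\,\frac{n_+^*-n_-^*}{v_+-v_-},\qquad \frac{k_0-1}{n_\pm^*}=\frac{k_0}{v_\pm}-\frac{\gamma(v_\pm)}{\lambda}.
\]
By convexity, $n_\pm^*>s$ unless $s=v_\pm$, in which case $n_\pm^*=s$. So $n_+^*-n_-^*$ has opposite signs at $s=v_-$ and $s=v_+$. The second formula shows that it has exactly one zero $s_0$ in between, because $\lambda$ is strictly monotone in $s$.

At $s=s_0$, write $n^*=n_\pm^*\in(s_0,v_+)$. The kernel of $H$ is spanned by $\psi_\pm=v_\pm-n^*=F_\pm/F_\pm'$. This vector changes sign, so the other eigenvalue of $H$ is negative. Moreover,
\begin{equation}\label{Ineg}
\Theta:=m_+\psi_++m_-\psi_-=(v_+-v_-)\Big(\frac1{F_+'}-\frac1{F_-'}\Big)<0 .
\end{equation}

\emph{Step 2: grounding through a light, almost resonant vertex.} Fix $a_\pm>0$ with $a_++a_-=1$ such that $\bar v=a_+v_++a_-v_-$ lies in $(s_0,n^*)$. For $s$ near $s_0$ put $b=(\bar v-s)/(s-v_-)>0$. Let $d>0$ and $\mu>0$ be small.

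We add a vertex $\ell$ with $v^*_\ell=s$, a vertex $w$ with $v_w^*=v_-$, and the hub $o$. The new edges and their conductances are
\[
c_{\pm\ell}=\mu a_\pm,\qquad c_{\ell w}=\mu b,\qquad c_{wo}=1 .
\]
By the choice of $b$, equation \eqref{steady} holds at $\ell$ for any mass, and we put $m_\ell=\mu(1+b-d)/\kappa$. The masses $m_\pm$ and $m_w$ are defined by \eqref{steady}, and they are positive.

As $\mu\to0$, the matrix $L$ converges to a block triangular matrix. Its diagonal blocks are the Laplacian of the pair, the number $F_-/(v_--s)>F_-'$ at $w$, and the number $\kappa(1+b)/(1+b-d)>\kappa$ at $\ell$. By Lemma \ref{Lcount}, (N3) holds for small $\mu$. The last two blocks contribute positive eigenvalues to $H$. So in the limit the second eigenvalue of $H$ changes sign at $s_0$, while the first is negative and the other two are positive. Hence there are $s=s(\mu)\to s_0$ at which $H$ has a simple kernel and exactly one negative eigenvalue. The null vector can be normalized so that
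\begin{equation}\label{psilim}
\psi_\pm\to v_\pm-n^*,\qquad \psi_w\to0,\qquad \psi_\ell\to\frac{\bar v-n^*}{d}<0 .
\end{equation}
This proves (N1).

\emph{Step 3: the sign of $G$.} We compute the limit of \eqref{G} as $\mu\to0$. The first term has a limit independent of $d$, since $m_\ell\to0$. Let $\Phi=L^{-1}\psi$. Summing the equations $m_i(L\Phi)_i=m_i\psi_i$ over the sets $\{+,-,\ell,w\}$, $\{+,-,\ell\}$, $\{+,-\}$ and $\{+\}$, we find
\[
\Phi_w\to\Theta,\qquad \mu\Phi_\ell\to\frac\Theta b,\qquad \mu\Phi_\pm\to\Theta\,\frac{1+b}{b},\qquad \Phi_+-\Phi_-\to m_+\psi_+-a_+\Theta .
\]
Next, multiply \eqref{steady} by $\psi_i$, subtract $m_iv_i^*(H\psi)_i=0$, and sum over $i=\pm$. Since $F-vF'=(1-k_0)U$ at both $v_+$ and $v_-$, this gives
\[
(k_0-1)\sum_\pm m_\pm U_\pm\psi_\pm=\mu\Big(s\sum_\pm a_\pm\psi_\pm-\bar v\,\psi_\ell\Big).
\]
We insert these facts in
\[
\langle U\psi,\Phi\rangle=\Phi_-\sum_\pm m_\pm U_\pm\psi_\pm+m_+U_+\psi_+(\Phi_+-\Phi_-)+m_\ell s\psi_\ell\Phi_\ell+m_wU_-\psi_w\Phi_w .
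\]
With $b$ and $\kappa$ evaluated at $s_0$, and a constant $C$ independent of $d$, we obtain
\[
\lim_{\mu\to0}\lambda G=C+\frac{\Theta(\bar v-n^*)}{bd}\left(\frac{(1+b-d)s_0}{\kappa}-\frac{(1+b)\bar v}{k_0-1}\right).
\]
The factor in front of the bracket tends to $+\infty$ as $d\to0$, by \eqref{Ineg} and \eqref{psilim}. The bracket has a negative limit, because $s_0<\bar v$ and $\kappa\geq k_0-1$. Choosing first $d$ and then $\mu$ small, we obtain (N2).
\end{proof}

\subsection{Generic motilities}

\begin{lemma}\label{Lgen}
Suppose that $\kappa>0$, that $U''(s)\neq0$, and that the Wronskian of the functions $1$, $U$, $U'$, $vU'$ does not vanish at $s$. Then there is a steady state on a graph grounded at $s$ that satisfies (N1)--(N3).
\end{lemma}

\begin{proof}
\emph{Step 1: a prescribed null vector.} The space spanned by the four functions has a basis $e_j(v)=(v-s)^j+O((v-s)^4)$, $0\leq j\leq3$. Another basis is $F',\ F-vF',\ 1,\ U$. Since $F'(s)\neq0$ and $F''(s)\neq0$, no non-trivial combination of $F'$ and $F-vF'$ vanishes to third order at $s$. So there is a linear functional $\nu$ on this space with
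\begin{equation}\label{nu}
\nu(F')=\nu(F-vF')=0,\qquad \nu(1)\,\nu(U)<0,\qquad \nu(e_3)\neq0 .
\end{equation}
Choose distinct numbers $x_0=0,x_1,x_2,x_3$ and masses $m_i^0>0$ such that
\[
\sum m_i^0x_i=0,\qquad U''(s)\sum m_i^0x_i^3<0 .
\]
For small $\eps>0$ put $v_i^*=s+\eps x_i$, and choose $m_i=m_i^0+O(\eps)$ so that $\sum m_iF(v_i^*)=0$. There is a unique vector $\psi$ such that
\[
\sum_i m_i\psi_ie_j(v_i^*)=\eps^3\nu(e_j),\qquad 0\leq j\leq3 .
\]
Dividing by $\eps^j$, we see that $\psi\to\psi^0$, where $(m_i^0\psi_i^0)$ is a non-zero multiple of the third divided difference at the nodes $x_i$. Hence $\psi^0$ is orthogonal to $1$ and $x$, and $\psi_0^0\neq0$.

Let $e$ be a unit vector orthogonal to $1,x,\psi$, and let $K>0$. We define a self-adjoint operator $L$ by
\[
L1=0,\qquad Lv^*=F(v^*),\qquad L\psi=F'\psi,\qquad \langle Le,e\rangle=\kappa+\eps K .
\]
This is possible because $\langle F,1\rangle=0$, $\langle F'\psi,1\rangle=0$ and $\langle F,\psi\rangle=\langle v^*,F'\psi\rangle$, by \eqref{nu}. Let $P_0$ be the orthogonal projection onto the constants. Since
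\[
Lx=\kappa x+\tfrac\eps2U''(s)x^2+O(\eps^2),\qquad L\psi=\kappa\psi+O(\eps),
\]
we have $L=\kappa(1-P_0)+O(\eps)$. Its off-diagonal entries are negative, so $L$ is the Laplacian of a weighted complete graph on four vertices. By construction, \eqref{steady} holds and $H\psi=0$.

\emph{Step 2: the spectrum.} We have $H=-\kappa P_0+O(\eps)$. The compression of $H$ to $1^\perp$ is $\eps H_1+o(\eps)$, where
\[
H_1\psi^0=0,\qquad \langle H_1x,x\rangle=-\tfrac12U''(s)\sum m_i^0x_i^3>0 .
\]
The constant $K$ enters only the entry $\langle H_1e,e\rangle$, and it does so additively. We fix $K$ so large that $H_1$ is non-negative of rank two. For small $\eps$, the operator $H$ then has one negative eigenvalue, two positive eigenvalues and a simple kernel.

At $\eps=0$ we have $\cP=p_0p_\kappa^3$, whose only zero in $\{\operatorname{Re}\sigma\geq0\}$ is a fourfold zero at the origin. Put $\sigma=\eps\hat\sigma$ in the matrix in \eqref{char}, and divide it by $\eps$. Since $P_0L=0$ and $L\gamma P_0=O(\eps)$, the result is bounded and asymptotically block triangular. Its diagonal blocks tend to $\hat\sigma$ and $c_1\hat\sigma+c_2H_1$, where
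\[
c_1=k(s)+\kappa\gamma(s)(\tau+\delta k(s))>0,\qquad c_2=\kappa\gamma(s)>0 .
\]
So two of the four small zeros of $\cP$ have negative real part, and $n_+\leq2$. We now fix $\eps$.

\emph{Step 3: grounding.} Join the vertex $\ell=0$ to the hub by an edge of small conductance $c$, and increase its mass by $c/\kappa$. Since $v_\ell^*=s$, equation \eqref{steady} and the relation $H\psi=0$ remain true. Properties (N1) and (N3) hold for small $c$ by continuity. Finally, $L^{-1}\psi=c^{-1}\langle\psi,1\rangle+O(1)$, so that $c\lambda G\to\eps^6\nu(1)\nu(U)<0$ as $c\to0$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Pneg}.}
The graphs in Lemmas \ref{Lmax} and \ref{Lgen} have the stated planarity property. By Lemma \ref{Lsign}, it suffices to obtain (N1)--(N3) on one of them.

Assume \eqref{A2}. Then $k(0)=0$, and $k(s_1)>1$ for some $s_1$. If $k\geq1$ held on $[s_1,\infty)$, then $\gamma$ would tend to zero. So $k$ has a local maximum with value larger than $1$, and Lemma \ref{Lmax} applies.

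Assume \eqref{A3}, and put $V=1/\gamma$. If the Wronskian of $1,V,V',vV'$ does not vanish identically, then by analyticity Lemma \ref{Lgen} applies at some point of the open set $\{k>1\}$. Otherwise there is a non-trivial relation
\[
(\alpha_1v+\alpha_2)V'+\alpha_3V+\alpha_4=0 .
\]
The function $V$ is not concave, since a positive concave function on $(0,\infty)$ satisfies $vV'\leq V$, that is, $k\leq1$. Together with \eqref{A3}, this excludes $\alpha_1=0$. Hence, for large $v$,
\[
V=C_1(v+v_0)^p+C_2\qquad\text{or}\qquad V=C_1\log(v+v_0)+C_2 .
\]
If $v_0<0$, analyticity at $-v_0$ forces the first form with $p\in\mathbb N$. If $v_0\geq0$, the formula holds on all of $(0,\infty)$. As $V$ is non-decreasing and not concave, we conclude in both cases that the first form holds with $p>1$ and $C_1>0$.

Now measure $u,v,h$ in units of $R$, and time in units of $1/\gamma(R)$. This replaces $(\gamma,\tau,\delta)$ by $(\gamma(R\,\cdot)/\gamma(R),\,\tau\gamma(R),\,\delta\gamma(R))$. As $R\to\infty$, this triple converges to $(v^{-p},0,0)$, with convergence of the motility in $C^2_{\rm loc}$.

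Take the steady state that Lemma \ref{Lmax} gives for the limit triple. For large $R$ we keep $s$, $v^*$ and the conductances, and redefine $m_\pm$ and $m_w$ by \eqref{steady}. The simple eigenvalue of $H$ near zero has a non-zero derivative with respect to $m_\ell$, since $\kappa\psi_\ell^2\neq0$. So a small change of $m_\ell$ makes it vanish again, and this does not affect \eqref{steady}. The remaining requirements in (N1)--(N3) are open conditions, by Lemma \ref{Lcount}(i). \qed

\begin{remark}\label{Rexp}
If $1/\gamma=C_1e^{\chi s}+C_2$ with $\chi>0$, then $U\psi=(\chi^{-1}A+\lambda C_2)\psi$ on $\ker H$. For $C_2\geq0$, the first formula in \eqref{G} shows that $G>0$ on every graph. So the exception in \eqref{A3} cannot be removed by the present method.
\end{remark}

\section{Networks of modules}\label{S5}

We now link the modules so that their slow motion is governed by \eqref{net}. From here on, $s$ is the value given by Proposition \ref{Pneg}. To deal with the conservation of mass, we use on an ungrounded graph the modified system
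\begin{equation}\label{graphmod}
\dot u=-L(\gamma(v)u)-(\bar u-s),\qquad \tau\dot v=-Av+h,\qquad \delta\dot h=u-h,
\end{equation}
where $\bar u=\langle u,1\rangle/\langle1,1\rangle$. It agrees with \eqref{graph} on the invariant hyperplane $\{\bar u=s\}$.

\begin{proposition}\label{Pgraph}
Suppose that a system \eqref{net} realizes $X$. Then there is a weighted graph on which \eqref{graphmod} realizes $X$, on a manifold of positive states and with a rate $a$ such that $(r+1)a\delta<1$. For the system of Lemma \ref{Lhopf}, the graph is planar.
\end{proposition}

\begin{proof}
\emph{Step 1: the network.} For each $i\leq n$, take a copy of the positive module if $g_i>0$, and a copy of the module from Proposition \ref{Pneg} if $g_i<0$. Let $\ell_i$ be its distinguished vertex, $\psi^i$ its null vector with $\psi^i_{\ell_i}=1$, and $G_i$ its friction coefficient. Put $t_i=\frac12\langle U'',(\psi^i)^3\rangle$. For the positive module, $t_i$ is non-zero and has the sign of $U''(s)$.

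Multiply all masses and conductances of the $i$-th module by $\rho_i>0$. This does not change its dynamics, but it replaces $(G_i,t_i)$ by $(\rho_iG_i,\rho_it_i)$. Identify the hubs, and extend each $\psi^i$ by zero.

Let $\hat S$ be a symmetric matrix with non-positive off-diagonal entries, and let $\mu>0$ be small. Join $\ell_i$ and $\ell_j$ by an edge of conductance $-\mu\hat S_{ij}$ whenever this number is positive. Add $-\mu\kappa^{-1}\sum_j\hat S_{ij}$ to the mass of $\ell_i$. Since $v^*=s$ at all these vertices, $v^*$ still solves \eqref{steady}, and now
\begin{equation}\label{HS}
\langle\psi^i,H\psi^j\rangle=\mu\hat S_{ij}.
\end{equation}

\emph{Step 2: the slow motion.} Write the deviation from the steady state as $(\tilde u,\tilde v,\tilde h)=\mu\mathbf w$. Then $\mathbf w$ solves a system that is smooth in $\mu$. At $\mu=0$ it is the linearization about the uncoupled modules. Its equilibria form the space
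\[
\mathcal N=\Big\{\sum_j z_j\,(U'\psi^j,\psi^j,U'\psi^j):z\in\R^n\Big\},
\]
and all its other eigenvalues have negative real part. We compute the reduced field of Lemma \ref{Lslow}.

Put $\varphi=\gamma(v)u$, and define the linear functionals
\[
\pi_i=\big\langle\psi^i,\ \tau\tilde v+\delta\tilde h+\gamma(v^*)^{-1}L^{-1}\tilde u\big\rangle .
\]
We have $\dot u=-L(\varphi-\lambda)$, $\tau\dot v+\delta\dot h=\tilde u-A\tilde v$ and $u=\varphi U(v)/\lambda$. These give the exact identity
\begin{equation}\label{key}
\dot\pi_i=\Big\langle\psi^i,\ -A\tilde v+\frac\varphi\lambda\big(U(v)-U(v^*)\big)\Big\rangle .
\end{equation}
At $\mu=0$, the linear part of the right-hand side is $-\langle H\psi^i,\tilde v\rangle=0$. So the $\pi_i$ annihilate the range of the linearization. By \eqref{G}, they take the values $\rho_iG_iz_i$ on $\mathcal N$.

For $\mathbf w\in\mathcal N$ we have $\varphi=\lambda+O(\mu^2)$. By \eqref{HS}, the right-hand side of \eqref{key} then equals $\mu^2(-(\hat Sz)_i+\rho_it_iz_i^2)+O(\mu^3)$. The reduced field is therefore
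\[
\rho_iG_i\dot z_i=-(\hat Sz)_i+\rho_it_iz_i^2 .
\]
We substitute $\theta_iz_i$ for $z_i$, where all $\theta_i$ have the sign of $U''(s)$, and we choose
\[
\rho_i=\frac{g_i}{\theta_i^2G_i}>0,\qquad \hat S_{ij}=\frac{S_{ij}}{\theta_i\theta_j}.
\]
The result is $g_i\dot z_i=-(Sz)_i+(g_i\theta_it_i/G_i)z_i^2$. For $i\in I$ we choose $\theta_i$ so that the last coefficient equals $1$. For $i\notin I$ we take $|\theta_i|$ small. By Lemma \ref{Lpers}, the reduced field realizes $X$. By Lemma \ref{Lslow}, so does the grounded system for small $\mu$, near the positive steady state and with rate $a=O(\mu)$. We fix $\mu$ so that $(r+1)a\max\{1,\tau,\delta\}<1$.

\emph{Step 3: a heavy hub.} Make $o$ an ordinary vertex of mass $m_o$. As $m_o\to\infty$, the field \eqref{graphmod} converges smoothly on compact sets to one in which
\[
\dot u_o=s-u_o,\qquad \tau\dot v_o=h_o-v_o,\qquad \delta\dot h_o=u_o-h_o .
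\]
On the invariant subspace $\{u_o=v_o=h_o=s\}$, the limit is the grounded system. By the choice of $\mu$, our manifold is still normally attracting. Lemma \ref{Lpers} gives the assertion for large $m_o$.

For the system of Lemma \ref{Lhopf}, the graph is that of Proposition \ref{Pneg} with one additional path from $\ell$ to $o$, so it is planar.
\end{proof}

\section{From graphs to smooth domains}\label{S6}

\subsection{Rooms and passages}

We fix a weighted graph with $n$ vertices, which is assumed planar if $N=2$. We draw it in $\R^N$ with straight edges that meet only at common endpoints, and magnify the drawing. Around the vertex $i$ we place a smooth bounded domain $R_i$ of volume $m_i$. These rooms have disjoint closures and meet only the edges at their own vertex. Each such edge leaves the room once, through a flat piece of $\partial R_i$ perpendicular to it.

For an edge $e$, let $l_e$ be the length of its part outside the rooms. We use cylindrical coordinates $(\xi,x')\in[0,l_e]\times\R^{N-1}$ along it. Choose $\rho_e$ so that the ball of radius $\rho_e$ in $\R^{N-1}$ has volume $c_el_e$. The passage along $e$ is
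\[
P_e=\big\{|x'|<\eps\rho_e\,\beta\big(\min\{\xi,l_e-\xi\}/\eps\big)\big\}.
\]
Here $\beta:[0,\infty)\to[1,2]$ is a fixed non-increasing profile, equal to $1$ on $[1,\infty)$, that rounds off the rims. The union $\Omega_\eps$ of the rooms and passages is then a smooth domain. With Neumann boundary conditions, we put
\[
\cA=-\eps^{1-N}\Delta,\qquad \cE(f)=\eps^{1-N}\int_{\Omega_\eps}|\nabla f|^2\,\rd x .
\]
Under dilation, $\cA$ becomes $-\Delta$ on the domain $\eps^{(N-1)/2}\Omega_\eps$.

Let $P$ be the spectral projection onto the first $n$ eigenfunctions of $\cA$, and let $Q=1-P$. For $w\in\R^n$, let $w^\flat$ be the continuous function that equals $w_i$ on $R_i$ and is affine in $\xi$ on the passages. We put $Jw=Pw^\flat$. In this section, constants $C$ are independent of $\eps$, and limits are taken as $\eps\to0$.

\begin{lemma}\label{Lspec}
Let $2\leq p<\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
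\item $\|e^{-t\cA}\|_{L^p\to L^\infty}\leq Ct^{-N/p}$ for $0<t\leq1$.
\item $P$ is uniformly bounded on $L^p$ and $L^\infty$, and $\|Q(1+\cA)^{-1}\|_{L^p\to L^p}\to0$.
\item $J$ is an isomorphism onto the range of $P$ for small $\eps$, and $J^{-1}\cA J\to L$. Moreover $\|Jw\|_\infty\leq C|w|$ and $\|Jw-w^\flat\|_p=o(1)|w|$.
\item $\min w-o(1)|w|\leq Jw\leq\max w+o(1)|w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=2N/(N-1)$. For $f\in H^1(\Omega_\eps)$, let $\bar f_i$ be the mean of $f$ over $R_i$. The Poincar\'e--Sobolev and trace inequalities in the fixed rooms give
\begin{equation}\label{room}
\|f-\bar f_i\|_{L^q(R_i)}+\|f-\bar f_i\|_{L^q(\partial R_i)}\leq C\eps^{(N-1)/2}\cE(f)^{1/2}.
\end{equation}
For an edge $e=ij$, let $f_e(\xi)$ be the mean of $f$ over the disc $\{|x'|<\eps\rho_e\}$. Since $q>2$, H\"older's inequality and \eqref{room} yield
\[
|f_e(0)-\bar f_i|+|f_e(l_e)-\bar f_j|=o(1)\cE(f)^{1/2}.
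\]
Moreover, $c_el_e\int_0^{l_e}|f_e'|^2\,\rd\xi\leq\eps^{1-N}\int_{P_e}|\nabla f|^2\,\rd x$. It follows that
\begin{equation}\label{lower}
\langle L\bar f,\bar f\rangle\leq(1+o(1))\cE(f),\qquad \sup|f_e|\leq C\big(|\bar f|+\cE(f)^{1/2}\big).
\end{equation}

We cover $P_e$ by $O(1/\eps)$ cells $D\subset\Omega_\eps$ with bounded overlap. Each cell contains one of the discs, at some position $\xi_D$. Each is a dilate by $\eps$ of one of finitely many Lipschitz domains; the two end cells include a piece of the adjacent room. By scaling,
\[
\|f-f_e(\xi_D)\|_{L^q(D)}\leq C\eps^{1+N/q-N/2}\|\nabla f\|_{L^2(D)} .
\]
Summing over the cells, we find
\[
\|f\|_{L^q(P_e)}\leq C\eps^{(N-1)/q}\sup|f_e|+C\eps^{1/2+N/q}\cE(f)^{1/2}.
\]
Together with \eqref{room} and \eqref{lower}, this gives
\begin{equation}\label{sob}
\|f-\bar f^{\,\flat}\|_q=o(1)\big(\cE(f)^{1/2}+|\bar f|\big).
\end{equation}

In particular, $\|f\|_q^2\leq C(\cE(f)+\|f\|_2^2)$, which implies (i) by \cite[Section 2.4]{Da}. Applied to functions with $\bar f=0$, estimate \eqref{sob} shows that the $(n+1)$-th eigenvalue of $\cA$ tends to infinity. On the other hand,
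\[
\cE(w^\flat)\to\langle Lw,w\rangle,\qquad \|w^\flat\|_2^2\to\langle w,w\rangle .
\]
So the first $n$ eigenvalues are bounded, and by (i) the normalized eigenfunctions are bounded in $L^\infty$. Interpolation between $L^2$ and $L^\infty$ gives (ii).

Next, $\|Qw^\flat\|_2\to0$, and hence $\|Jw-w^\flat\|_p\to0$. We have $\cE(Jw)\leq\cE(w^\flat)$, while \eqref{lower} gives $\liminf\cE(Jw)\geq\langle Lw,w\rangle$. So both quadratic forms $\|Jw\|_2^2$ and $\cE(Jw)$ converge to those of the graph, which proves (iii).

Finally, for fixed $t\in(0,1)$, the maximum principle and (i) give
\[
Jw\leq e^{-t\cA}Jw+t\|\cA Jw\|_\infty\leq\max w+Ct^{-N/p}\|Jw-w^\flat\|_p+Ct|w| .
\]
Letting first $\eps\to0$ and then $t\to0$, and doing the same for $-w$, we obtain (iv).
\end{proof}

\subsection{Persistence of the invariant manifold}

\begin{proposition}\label{Pdom}
Let the graph be as in Proposition \ref{Pgraph}, and planar if $N=2$. Then, for small $\eps$, the conclusions of Theorem \ref{Th1} hold in $\Omega=\eps^{(N-1)/2}\Omega_\eps$.
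\end{proposition}

\begin{proof}
Let $\Sigma$ be the normally attracting manifold of \eqref{graphmod}. We modify $\gamma$ outside a neighborhood of the range of the values of $v$ on $\Sigma$, so that it is smooth and positive on $\R$ and constant near $\pm\infty$. As in \eqref{graphmod}, we subtract $\bar u-s$ from the right-hand side of the first equation, where $\bar u$ is now the mean over $\Omega_\eps$. With $\varphi=\gamma(v)u$ as unknown, the problem becomes
\begin{equation}\label{phi}
\left\{
\begin{aligned}
&\varphi_t+\gamma(v)\cA\varphi-\frac{\gamma'(v)}{\gamma(v)}\varphi v_t+\gamma(v)(\bar u-s)=0,\\
&\tau v_t+(1+\cA)v-h=0,\\
&\delta h_t+h-u=0,\qquad u=\varphi/\gamma(v).
\end{aligned}
\right.
\end{equation}
We use the coordinates $z=(\varphi,v,h)$ on the graph as well, and denote the flow of \eqref{graphmod} by $\phi^t$.

\emph{Step 1: uniform estimates for the solution map.} Fix $p>2N+2$. We give $D(\cA)\subset L^p$ the norm $\|(1+\cA)f\|_p$, and put
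\[
B=(L^p,D(\cA))_{1/2,p},\qquad B'=(L^p,D(\cA))_{1-1/p,p},\qquad \cX=B\times B\times L^p,
\]
\[
\mathbb E_0=L^p\big((0,1),t^{p/2-1}\rd t;L^p\big),\qquad \mathbb E_1=\{f:\ f_t,\ (1+\cA)f\in\mathbb E_0\}.
\]
By \cite{PS}, $\mathbb E_1$ embeds in $C([0,1];B)$, and $f\mapsto f(1)$ maps $\mathbb E_1$ to $B'$. By Lemma \ref{Lspec}(i), $B$ embeds in $L^\infty$.

If a function $\mathsf a(x)$ lies between two positive constants, then $-\mathsf a\cA$ generates a symmetric Markov semigroup on $L^2(\rd x/\mathsf a)$. By Lamberton's theorem \cite{La} and \cite{PS}, it has maximal regularity in $(\mathbb E_0,\mathbb E_1)$. The constants in these results depend only on $p$ and the bounds for $\mathsf a$, and not on the underlying measure space. So all of the above holds uniformly in $\eps$. By freezing the coefficient on short time intervals, uniform maximal regularity extends to coefficients $\mathsf a(t,x)$ with $\|\mathsf a_t\|_\infty\leq C$.

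The left-hand side of \eqref{phi}, together with the initial value, defines a smooth map
\[
\mathcal F:\ \mathbb E_1^2\times W^{1,p}(0,1;L^p)\to\mathbb E_0^2\times L^p(0,1;L^p)\times\cX .
\]
Since $\mathbb E_1\subset C([0,1];L^\infty)$, all derivatives of $\mathcal F$ are bounded on bounded sets, uniformly in $\eps$.

For $z$ in a compact neighborhood of $\Sigma$, the function $t\mapsto J\phi^t(z)$ solves \eqref{phi} up to an error that tends to zero. This follows from Lemma \ref{Lspec}(iii), because the volume of the passages tends to zero. At this function, the derivative of $\mathcal F$ is triangular in its principal part. Its lower-order coefficients are uniformly bounded in $L^\infty$. Hence it has a uniformly bounded inverse.

By the inverse function theorem, there is $\rho>0$, independent of $\eps$, with the following properties. For initial data $Jz+y$ with $y\in Q\cX$ and $\|y\|_\cX\leq\rho$, problem \eqref{phi} has a unique solution on $[0,1]$. This solution and its derivatives in $(z,y)$ up to order $r+2$ are uniformly bounded. For $y=0$ it equals $J\phi^t(z)+o(1)$.

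\emph{Step 2: the limit of the time-one map.} Write the solution at time $1$ as $J\Phi_1(z,y)+\Phi_2(z,y)$, with $\Phi_2\in Q\cX$. Put $\Lambda y=(0,0,e^{-1/\delta}y_3)$, with $\Lambda=0$ if $\delta=0$. By Lemma \ref{Lspec}(ii) and interpolation, $Q$ tends to zero in norm, both from $B'$ to $B$ and from $B$ to $L^p$.

The first fact shows that $Q\varphi(1)$ and $Qv(1)$ tend to zero in $B$. The second shows that $\varphi(t)$ and $v(t)$ are $L^p$-close to functions that are constant on each room, uniformly in $t$. As they are bounded in $L^\infty$, the same is true of $u(t)$. So $\|Qu(t)\|_p\to0$, and the third equation in \eqref{phi} gives $Qh(1)=e^{-1/\delta}y_3+o(1)$ in $L^p$. Thus
\[
\Phi_1(z,0)-\phi^1(z)\to0,\qquad \Phi_2(z,y)-\Lambda y\to0,
\]
uniformly. Since the derivatives of order $r+2$ are bounded, interpolation shows that both limits hold in $C^{r+1}$ on a slightly smaller set.

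Now substitute $y=\rho_\eps\hat y$, where $\rho_\eps\to0$ sufficiently slowly. On $\{\|\hat y\|_\cX\leq1\}$, the time-one map then differs by $o(1)$ in $C^{r+1}$ from the map
\begin{equation}\label{limitmap}
(z,\hat y)\mapsto(\phi^1(z),\Lambda\hat y).
\end{equation}

\emph{Step 3: the invariant manifold.} The set $\Sigma\times\{0\}$ is normally attracting for \eqref{limitmap}, because $(r+1)a\delta<1$. The dependence of the space $Q\cX$ on $\eps$ does no harm in Lemma \ref{Lpers}. Indeed, along any sequence $\eps_j\to0$ we may work in the $\ell^\infty$-sum of these spaces, and let the $j$-th map act by $\Lambda$ on the other summands.

For small $\eps$ we obtain a manifold $\mathcal M=\iota_\eps(M)$ that is invariant under the time-one map and attracts nearby orbits exponentially, with asymptotic phase. If $\iota_0$ is the embedding of $M$ onto $\Sigma$, then $\iota_\eps-J\iota_0\to0$ in $C^{r+1}(M;\cX)$.

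For small $t>0$, the image of $\mathcal M$ under the time-$t$ map is a nearby invariant set of the time-one map. So it lies in $\mathcal M$, and $\mathcal M$ is invariant under \eqref{phi}. By Step 1, the exponential attraction extends from integer times to all times.

\emph{Step 4: the flow on $\mathcal M$.} Consider the observable $\Pi=J^{-1}P(u,v,h)$. Along solutions, $\dot\Pi=Y_\eps(\varphi,v,h)$, where the first component of $Y_\eps$ is
\[
-J^{-1}\cA P\varphi-(\bar u-s),
\]
and the others are obtained in the same way from the linear equations for $v$ and $h$. The maps $\Pi$ and $Y_\eps$ are smooth on $\cX$, and their derivatives are uniformly bounded on bounded sets.

By Lemma \ref{Lspec}(iii) and interpolation, $\Pi\circ\iota_\eps$ converges in $C^{r+1}$ to the embedding of $\Sigma$ in the coordinates $(u,v,h)$. Likewise, $Y_\eps\circ\iota_\eps$ converges to the field \eqref{graphmod} along this embedding. Hence the flow on $\mathcal M$ is generated by a vector field that converges in $C^r$ to the one on $\Sigma$. For small $\eps$, it is of the form $cX'$ with $\|X'-X\|_{C^r}<\eta$.

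It remains to undo the modifications. Since $\bar u-s$ decays like $e^{-t}$, it vanishes on $\mathcal M$, and it vanishes along every solution with $\bar u_0=s$. By Lemma \ref{Lspec}(iv), on and near $\mathcal M$ the function $\varphi$ is positive and $v$ stays in the range where $\gamma$ was not changed. So these solutions solve \eqref{P} after the dilation.

On $\mathcal M$, the functions $\varphi$ and $v$ are H\"older continuous. So is $h$, which for $\delta>0$ equals $\delta^{-1}\int_{-\infty}^te^{-(t-t')/\delta}u(t')\,\rd t'>0$. Schauder theory, applied first to $v$ and then to $\varphi$, shows that the solutions on $\mathcal M$ are classical. This proves (i).

Data as in (ii) are close to $\mathcal M$ in $\cX$. Exponential convergence in $\cX$ gives exponential convergence of $u$ and $v$ in $L^\infty$, and then of $h$ by the third equation. This proves (ii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th1}.}
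By Proposition \ref{Pskew}, a system \eqref{net} realizes $X$. By Proposition \ref{Pgraph}, so does \eqref{graphmod} on some weighted graph. For $N\geq3$ every graph can be drawn without crossings, and Proposition \ref{Pdom} completes the proof. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Th2}.}
Let $X$ be the unit rotation of the circle, and let $r=1$ and $\eta=1/2$. By Lemma \ref{Lhopf} and Proposition \ref{Pgraph}, $X$ is realized on a planar graph. Hence Proposition \ref{Pdom} applies for every $N\geq2$. The field $X'$ has no zero, so the invariant circle is a non-stationary periodic orbit. No functional can decrease strictly along such an orbit. \qed

\begin{thebibliography}{99}\small
\bibitem{AY} J.~Ahn and C.~Yoon, \emph{Global well-posedness and stability of constant equilibria in parabolic--elliptic chemotaxis systems without gradient sensing}, Nonlinearity, 32 (2019), 1327--1351.
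\bibitem{BLZ1} P.~W. Bates, K.~Lu, and C.~Zeng, \emph{Existence and persistence of invariant manifolds for semiflows in Banach space}, Mem. Amer. Math. Soc., 135 (1998), no.~645.
\bibitem{BLZ2} P.~W. Bates, K.~Lu, and C.~Zeng, \emph{Invariant foliations near normally hyperbolic invariant manifolds for semiflows}, Trans. Amer. Math. Soc., 352 (2000), 4641--4676.
\bibitem{BLT} M.~Burger, Ph.~Lauren\c cot, and A.~Trescases, \emph{Delayed blow-up for chemotaxis models with local sensing}, J. London Math. Soc., 103 (2021), 1596--1617.
\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup., 20 (1987), 599--615.
\bibitem{DP} E.~N. Dancer and P.~Pol\'a\v cik, \emph{Realization of vector fields and dynamics of spatially homogeneous parabolic equations}, Mem. Amer. Math. Soc., 140 (1999), no.~668.
\bibitem{Da} E.~B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
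\bibitem{DKTY} L.~Desvillettes, Y.-J. Kim, A.~Trescases, and C.~Yoon, \emph{A logarithmic chemotaxis model featuring global existence and aggregation}, Nonlinear Anal. Real World Appl., 50 (2019), 562--582.
\bibitem{DLTW} L.~Desvillettes, Ph.~Lauren\c cot, A.~Trescases, and M.~Winkler, \emph{Weak solutions to triangular cross diffusion systems modeling chemotaxis with local sensing}, Nonlinear Anal., 226 (2023), 113153.
\bibitem{Fe} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations, 31 (1979), 53--98.
\bibitem{Fu} X.~Fu, L.-H. Tang, C.~Liu, J.-D. Huang, T.~Hwa, and P.~Lenz, \emph{Stripe formation in bacterial systems with density-suppressed motility}, Phys. Rev. Lett., 108 (2012), 198102.
\bibitem{FJ} K.~Fujie and J.~Jiang, \emph{Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities}, Calc. Var. Partial Differential Equations, 60 (2021), 92.
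\bibitem{FS} K.~Fujie and T.~Senba, \emph{Global boundedness of solutions to a parabolic--parabolic chemotaxis system with local sensing in higher dimensions}, Nonlinearity, 35 (2022), 3777--3811.
\bibitem{GH} J.~Guckenheimer and P.~Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{HV} J.~K. Hale and J.~Vegas, \emph{A nonlinear parabolic equation with varying domain}, Arch. Rational Mech. Anal., 86 (1984), 99--123.
\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{JL} J.~Jiang and Ph.~Lauren\c cot, \emph{Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility}, J. Differential Equations, 299 (2021), 513--541.
\bibitem{JW} H.-Y. Jin and Z.-A. Wang, \emph{Critical mass on the Keller--Segel system with signal-dependent motility}, Proc. Amer. Math. Soc., 148 (2020), 4855--4873.
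\bibitem{KS} E.~F. Keller and L.~A. Segel, \emph{Model for chemotaxis}, J. Theoret. Biol., 30 (1971), 225--234.
\bibitem{La} D.~Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal., 72 (1987), 252--262.
\bibitem{Mo} Y.~Morita, \emph{Reaction-diffusion systems in nonconvex domains: invariant manifold and reduced form}, J. Dynam. Differential Equations, 2 (1990), 69--115.
\bibitem{Na} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math., 63 (1956), 20--63.
\bibitem{PH} K.~J. Painter and T.~Hillen, \emph{Spatio-temporal chaos in a chemotaxis model}, Phys. D, 240 (2011), 363--375.
\bibitem{PS} J.~Pr\"uss and G.~Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces}, Arch. Math., 82 (2004), 415--431.
\bibitem{Ru} D.~Ruelle, \emph{Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, 1989.
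\bibitem{SJ} Y.~Sun and J.~Jiang, \emph{On a Keller--Segel system with density-suppressed motility, indirect signal production, and external sources}, arXiv:2604.00378 (2026).
\bibitem{Ta} T.~Tao, \emph{On the universality of potential well dynamics}, Dyn. Partial Differ. Equ., 14 (2017), 219--238.
\bibitem{TW} Y.~Tao and M.~Winkler, \emph{Effects of signal-dependent motilities in a Keller--Segel-type reaction-diffusion system}, Math. Models Methods Appl. Sci., 27 (2017), 1645--1683.
\bibitem{Va} S.~A. Vakulenko, \emph{Dissipative systems generating any structurally stable chaos}, Adv. Differential Equations, 5 (2000), 1139--1178.
\bibitem{XJ} Y.~Xiao and J.~Jiang, \emph{Global existence and uniform boundedness in a fully parabolic Keller--Segel system with non-monotonic signal-dependent motility}, J. Differential Equations, 354 (2023), 403--429.
\bibitem{Ya} E.~Yanagida, \emph{Mini-maximizers for reaction-diffusion systems with skew-gradient structure}, J. Differential Equations, 179 (2002), 311--335.
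\bibitem{YK} C.~Yoon and Y.-J. Kim, \emph{Global existence and aggregation in a Keller--Segel model with Fokker--Planck diffusion}, Acta Appl. Math., 149 (2017), 101--123.
\end{thebibliography}
\end{document}
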